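\documentclass[aps,onecolumn,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ketbra}[2]{\vert {#1} \rangle \langle{#2}\vert}

\begin{document}

\title{Certifying quantum channel capacities with a few random measurement settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a lower bound to the quantum capacity of an unknown $d$-dimensional
channel from measurements in a few random bases. The bound is valid for every
channel, and it attains the coherent information when the information spectrum
lies above an explicit threshold. For $n$ qubits, $O(\log d)$ local settings
reproduce the bound that Macchiavello and Sacchi obtain from $d^2-1$ observables,
apart from the contribution of Bell probabilities below
$\mathrm{polylog}(d)/d$. For independent Pauli errors with positive hashing rate,
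the number of settings does not grow with $n$. We prove matching lower bounds on
the number of stabilizer settings. With tomography of the output, the guarantee
no longer depends on the basis in which the noise acts. At a fixed confidence
level, one random pure input and the maximally mixed input are enough.
\end{abstract}

\maketitle

A communication line is useful to the extent that information survives its
noise, and channel capacities put a number on this. The quantum capacity $Q$ is
the highest rate at which qubits can be sent with vanishing error
\cite{lloyd,devetak}. The private capacity $P$ \cite{devetak} and the
entanglement-assisted capacity $C_E$ \cite{bsst} play the same role for secret
classical messages and for classical messages supported by shared entanglement.
The formulas for all three start from a description of the channel. In the
laboratory this description is usually missing, and process tomography of a
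system of dimension $d$ has to estimate about $d^4$ parameters.

\par Macchiavello and Sacchi \cite{ms} showed that $d^2-1$ local observables give
a lower bound to $Q$ that holds for any channel. Their method was extended to
correlated noise and to mixed probes \cite{mscorr,msmixed}, and was realised with
photons \cite{cuevas}. It has two limitations. For $n$ qubits the observables can
be grouped into $d+1$ settings \cite{fw}, which is still exponential in $n$.
Moreover, the bound is tight only if the joint output is diagonal in the measured
basis, and it can fail even for a unitary channel \cite{mscorr}. The uncertainty
relation with quantum memory needs just two settings
\cite{berta,colespiani,pfister,bergh}, but it can count the entropy of the noise
twice. Bounds from purities \cite{zhang} or from a fidelity \cite{barizien} rest
on quantities that are exponentially small when every qubit is noisy. Pauli
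channels can be reconstructed from a few stabilizer measurements if they are
known to be sparse \cite{hyf}.

\par In this Letter we give a bound that needs no promise on the channel, uses a
constant or logarithmic number of random bases, and comes with a tightness
guarantee for arbitrary, possibly non-unital noise. We then prove that its
trade-off between settings and tightness is optimal among stabilizer settings.
As in Ref.~\cite{ms}, we work with exact expectation values, and ``local''
refers to the division between reference and output. Logarithms are natural.

\par We consider a memoryless channel ${\cal E}$ with input dimension $d\geq2$. A
purification of an input state $\rho$, with a $d$-dimensional reference $R$, is
mapped to a joint output $\omega$. We write $\beta={\cal E}(\rho)$ and
$\tau=I_R\otimes\beta$, and restrict the output space to the support of $\beta$.
The coherent information $I_c=S(\beta)-S(\omega)$ satisfies $Q\geq I_c$,
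$P\geq I_c$ and $C_E\geq S(\rho)+I_c$, so a lower bound to $I_c$ serves all three
capacities. By the Gibbs variational principle, every Hermitian $W$ gives
\begin{equation}
Q\geq I_c\geq S(\beta)+\Tr[\omega W]-\ln\Tr e^{W}\;. \label{gibbs}
\end{equation}
The choice $W=\sum_i \ln p_i\,\ketbra{\Phi_i}{\Phi_i}$, with
$p_i=\langle\Phi_i|\omega|\Phi_i\rangle$ for an orthonormal basis, yields the
bound $Q_{DET}=S(\beta)-H(\vec p)$ of Ref.~\cite{ms}. Our task is to build a good
$W$ from much less data.

Let $k$ be a divisor of $d$. The basic case is $k=1$, and larger $k$ will buy
finer resolution. Draw $U$ from a unitary 2-design, such as the Haar measure or,
for qubits, the Clifford group \cite{dankert}. Measure the reference with the
$d/k$ projectors $\Pi_z=U(I_k\otimes\ketbra zz)U^\dag$, and determine the
conditional states. This gives the operator
\begin{equation}
M=\frac dk\sum_z\Pi_z\,\omega\,\Pi_z\;. \label{M}
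\end{equation}
For $k=1$ and a maximally entangled input, it amounts to sending the states of
one random basis and doing tomography of their outputs, with no entanglement.
Denoting by $\EE$ the average over $U$, we have
\begin{equation}
M\geq\omega\;,\qquad \EE M\leq\omega+\tau/k\;. \label{sandwich}
\end{equation}
The first inequality holds because $M$ is a sum of $d/k$ unitary conjugates of
$\omega$, one of which is $\omega$. For the second, the averaged pinching is a
depolarising map on $R$. Its trace as a superoperator is $dk$, so it contracts
traceless operators by $\gamma=(dk-1)/(d^2-1)$. Hence
$\EE M=(d\gamma/k)\,\omega+(1-\gamma)\tau/k$, with $d\gamma/k\leq1$. A similar
average underlies the collision-entropy identity of Ref.~\cite{bcw}.
Eq.~(\ref{sandwich}) is an operator version of the property on which the
count-min sketch is based \cite{cm}: each $M$ overestimates $\omega$, but on
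average only by a known background.

We now take $m+1$ independent unitaries, with data $M_0,\dots,M_m$, and set
\begin{equation}
W=\ln(M_0+a\tau)-\sum_{j=1}^m\big[\ln(M_j+c\tau)-\ln(M_j+b\tau)\big]\;,
\label{W}
\end{equation}
where $a>0$ and $c>b>0$. The first term is a guess for $\ln\omega$. Each bracket
is small where $M_j$ stands well above the background and is close to $\ln(c/b)$
elsewhere, so the sum suppresses the background. The right-hand side of
Eq.~(\ref{gibbs}) can be computed from the data. Indeed, $\beta=(k/d)\Tr_RM_0$,
and a term $W_j$ of Eq.~(\ref{W}) built from $M_j$ commutes with the
corresponding projectors, so that $\Tr[\omega W_j]=(k/d)\Tr[M_jW_j]$. We call
$Q_W$ the supremum of this bound over $c$. Then $Q\geq I_c\geq Q_W$ \emph{for
every channel and every choice of the unitaries}. Randomness is needed only to
make the bound tight.

To describe the tightness we use the information spectrum. Let $\{A\leq B\}$ be
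the projector onto the nonpositive eigenspace of $A-B$, and similarly for other
inequalities. Following Ref.~\cite{lhc}, define a random variable $X$ by
\begin{equation}
\Pr[X\leq u]=\Tr[\,\omega\,\{\omega\leq u\tau\}\,]\;. \label{X}
\end{equation}
Writing $\langle\cdot\rangle$ for averages over $X$, one has
$I_c=\langle\ln X\rangle$. For a threshold $L>0$, let
\begin{equation}
q=\Pr[X<L]\;,\qquad
I_L=\big\langle \mathbf 1_{X\geq L}\ln X\big\rangle-q\ln\frac dq\;. \label{IL}
\end{equation}
Thus $I_L$ counts the spectrum above $L$ exactly and treats the rest as
completely depolarising noise. It obeys
\begin{equation}
I_c-I_L\leq q\ln(dL/q)\;. \label{gap}
\end{equation}

Our main result is the following. \emph{Let $0<\epsilon\leq1/3$, $m\geq1$,
$\ell=\ln(2d/\epsilon^2)$, $a=1/(k\epsilon)$ and $b=m/(k\epsilon^2)$. For every
channel and every input,}
\begin{equation}
\EE\,\max\{I_L-Q_W,0\}\leq6\epsilon
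\qquad\text{whenever}\qquad
L\geq L_0=\frac{m\ell}{k\epsilon^3}\,\big(\ell e^{\ell}\big)^{1/m}\;.
\label{main}
\end{equation}
The proof is in the Appendix. By Markov's inequality, with probability at least
$1-\delta$,
\begin{equation}
I_c-q\ln(dL/q)-6\epsilon/\delta\;\leq\; Q_W\;\leq\; I_c\;. \label{main2}
\end{equation}
For $k=1$ and fixed $m$, the threshold $L_0$ is $d^{1/m}$ times a polynomial in
$\ell/\epsilon$. With $m=\lceil\ell/\ln\ell\rceil$ it is already polynomial in
$\ell/\epsilon$, and with $m=\lceil\ell\rceil$ one has
$L_0\leq4\ell(\ell+1)/(k\epsilon^3)$. The law of $X$ is unchanged by unitaries on
the reference or on the output, so no basis is preferred. Since $Q_{DET}\leq I_c$,
Eq.~(\ref{main2}) holds with $Q_{DET}$ in place of $I_c$ on the left, for all
bases $\{|\Phi_i\rangle\}$ at once. For $k=1$ and an output of $n=\log_2d$ qubits,
the scheme uses $(m+1)(d+1)$ local settings, while process tomography needs of
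order $d^2$.

\par Let us specialise to the Bell observables of Ref.~\cite{ms}, for which output
tomography can be dropped altogether. Take a channel on $n$ qubits, $d=2^n$, and
the input $|\Psi\rangle=\sum_i|ii\rangle/\sqrt d$. Label the Pauli operators $P_x$
by $x\in\mathbb F_2^{2n}$, with symplectic product $[x,y]$, and let $p_x$ be the
probability of the Bell state $|\Phi_x\rangle=(I\otimes P_x)|\Psi\rangle$. The
state $\bar\omega=\sum_xp_x\ketbra{\Phi_x}{\Phi_x}$ is a mixture of local unitary
conjugates of $\omega$ \cite{bdsw}. Concavity of the conditional entropy then
gives, for any channel,
\begin{equation}
Q\geq I_c\geq\ln d-H(\vec p)\geq Q_{DET}\;. \label{hash}
\end{equation}
The proof of Eq.~(\ref{main}) applies to any bipartite state, and we use it for
$\bar\omega$ with Clifford unitaries. The $\Pi_z$ are then the eigenprojectors of
a commuting subgroup $K$ of order $d/k$, and
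\begin{equation}
M=\sum_x p(x+K)\ketbra{\Phi_x}{\Phi_x}\;,\qquad
p(x+K)\equiv\sum_{y\in K}p_{x+y}
=\frac1{dk}\sum_{y\in K^\perp}(-1)^{[x,y]}\Tr[\omega\,P_y^*\otimes P_y]\;.
\label{coset}
\end{equation}
For $k=1$ we have $K^\perp=K$, and \emph{one} local setting measures all these
correlators: $p(x+K)$ is the distribution of the difference between the two
syndromes. For $k>1$, $K^\perp$ is a union of $k+1$ maximal commuting subgroups
\cite{mub}, so $k+1$ settings suffice. The bound becomes
\begin{equation}
\ln d+\sum_xp_xh_x-\ln\sum_xe^{h_x}\;,\qquad
h_x=\ln\Big[p(x+K_0)+\frac ad\Big]
-\sum_{j=1}^m\ln\frac{d\,p(x+K_j)+c}{d\,p(x+K_j)+b}\;. \label{bell}
\end{equation}
Here $X$ equals $dp_x$ with probability $p_x$, so that
\begin{equation}
I_L=\ln d+\sum_{p_x\geq L/d}p_x\ln p_x-q\ln\frac{d^2}q\;,\qquad
q=\sum_{p_x<L/d}p_x\;. \label{ILbell}
\end{equation}
Hence $O(\log d)$ local settings recover Eq.~(\ref{hash}), except that the Bell
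probabilities below $\mathrm{polylog}(d)/d$ are counted as if they were spread
uniformly. With $O(k\log d)$ settings this level drops by a factor $k$.

\par We next show that these numbers of settings cannot be reduced. Consider any
scheme with input $|\Psi\rangle$ that measures the reference in $N$ stabilizer
bases, with arbitrary measurements on the output. For a subspace
$V\subseteq\mathbb F_2^{2n}$, let ${\cal N}_V$ apply a uniformly random Pauli
operator from $V$. The two statements below are proved in the Appendix.

First, let $L=2^t$ with $1\leq t<n$. The channels ${\cal N}_V$ with $\dim V=n-t$
have $X=L$ with certainty, so $I_c=I_L=\ln L$. \emph{For any $N$ bases fixed in
advance, a fraction at least $1-N/L$ of these channels give exactly the same data
as a Pauli channel with}
\begin{equation}
I_c\leq N\ln L-\ln d\;. \label{lower1}
\end{equation}
On such data, no bound to $I_c$ that is valid for all channels can exceed this
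value. For $N=2$ it equals $2I_c-\ln d$, so the double counting mentioned above is
unavoidable with two stabilizer settings. Coming within less than $\ln2$ of $I_c$
requires $N\geq1+\ln d/\ln L$. Comparing with Eq.~(\ref{main}), for $L=d^\lambda$
with $0<\lambda<1$, $1/\lambda$ not an integer and $n$ large, \emph{exactly
$\lceil1/\lambda\rceil+1$ non-adaptive stabilizer settings are necessary and
sufficient}. For a large enough polylogarithmic threshold the number is
$\Theta(\log d/\log\log d)$.

Second, let $L=1/\kappa$, with $\kappa\leq d/4$ a power of two. The channels
${\cal E}_V=({\cal I}+{\cal N}_V)/2$ with $|V|=d\kappa/2$ have $q=0$ and
$Q_{DET}\geq\frac12\ln(d/2\kappa)>0$. \emph{Suppose that a scheme, even an
adaptive one, reports $Q>0$ with probability at least $1-\delta$ on each of these
channels, and with probability at most $\delta$ when $Q=0$. Then}
\begin{equation}
N\geq(1-2\delta)\,\kappa/2\;. \label{lower2}
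\end{equation}
Eq.~(\ref{bell}) reaches this threshold with $O(\kappa\ell^3/\epsilon^3)$ settings.
The loss of the small Bell probabilities is therefore inherent. In particular,
taking $\kappa=d/4$, matching $Q_{DET}$ on \emph{all} Pauli channels needs of
order $d$ stabilizer settings.

\par Fewer data are needed if the bound only has to hold at a given confidence
level, as any experimental bound does. Take $k=1$, $\rho=I/d$, and one of the
functions
\begin{equation}
g(s)=\Tr\big[\omega\big(\ln(M+s\tau)-\ln\tau\big)\big]\;,\qquad
g(s)=\Tr\big[{\cal E}(\psi)\big(\ln({\cal E}(\psi)+s\beta)-\ln\beta\big)\big]\;.
\label{g}
\end{equation}
The first uses a single random basis. For $\bar\omega$ it equals
$\sum_xp_x\ln[d\,p(x+K)+s]$ and comes from a single local setting. The second uses
the outputs of one Haar-random pure state $\psi$ and of $I/d$, that is,
$2(d^2-1)$ observables for a $d$-dimensional output. With $\epsilon$ and $\ell$ as
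before, put $a=\epsilon^{-2}$, $b=\ell\epsilon^{-3}$, $v=g(eb)-g(b)+2\epsilon/\ell$
and
\begin{equation}
Q_g=g(a)-v\ln\frac{1+ad}v-2\epsilon\;. \label{Qg}
\end{equation}
\emph{For every channel, and every $L\geq e\ell^2/\epsilon^4$,}
\begin{equation}
I_L-14\epsilon\leq Q_g\leq I_c\;, \label{single}
\end{equation}
\emph{except with probability at most $2\epsilon$ for a random basis, or
$2\epsilon+3\ell^2/(\epsilon\sqrt d)$ for a random state.} Here the channel must be
independent of the random choice. The second version gives a basis-independent
bound with the same $d^2$ scaling as Ref.~\cite{ms}.

\par We now evaluate the guarantee for some standard noise models, with $k=1$ and
$\rho=I/d$. The weight $q$ can be controlled by the inequality, derived in the
Appendix,
\begin{equation}
q\leq L^\alpha\Tr[\omega^{1-\alpha}\tau^\alpha]\;,\qquad0<\alpha<1\;. \label{tail}
\end{equation}

For the depolarising channel with error probability $p$, and any $L$ with
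$pd/(d^2-1)<L\leq(1-p)d$, we have $q=p$ and $I_L=\ln d-H_2(p)-p\ln d^2$, where
$H_2$ is the binary entropy. This differs from the bound of Ref.~\cite{ms} by at
most $1/(d^2-1)$. For the erasure channel, $X$ equals $d$ or $1/d$ with
probabilities $1-p$ and $p$. For $1/d<L\leq d$ this gives
$I_L=(1-2p)\ln d-p\ln(1/p)$, which for $p\leq1/2$ is within $1/e$ of the capacity
\cite{bds}.

For a unital channel with $t$ Kraus operators, the limit $\alpha\to1$ in
Eq.~(\ref{tail}) gives $q\leq Lt/d$. If $t\leq d^{1-\lambda}$, any fixed
$m>1/\lambda$ therefore detects $I_c$ with an error that vanishes for large $d$,
whatever the Kraus operators are.

Consider next scrambled independent noise,
${\cal E}={\cal V}\circ{\cal E}_1^{\otimes n}\circ{\cal U}$. Here ${\cal U}$ and
${\cal V}$ are unknown unitary channels on $n$ qubits, and ${\cal E}_1$ is any
qubit channel, for instance amplitude damping, with coherent information
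$\lambda\ln2>0$ at the input $I/2$. Choose $1/m<\lambda'<\lambda$,
$L=d^{\lambda'}$ and $\epsilon=1/n^2$, so that $L\geq L_0$ for large $n$. The
right-hand side of Eq.~(\ref{tail}) is
$(2^{\alpha\lambda'}\Tr[\omega_1^{1-\alpha}\tau_1^\alpha])^n$. The logarithm of the
bracket vanishes at $\alpha=0$ with slope $(\lambda'-\lambda)\ln2<0$, so $q$ is
exponentially small. By Eq.~(\ref{main2}), $\lfloor1/\lambda\rfloor+2$ random
bases detect $I_c=n\lambda\ln2$ up to $O(1/n)$, with probability at least $1-1/n$.
By contrast, let ${\cal E}_1$ be a Pauli channel, ${\cal U}={\cal I}$, and let
${\cal V}$ apply to each qubit the unitary
$(I+i\sigma_x+i\sigma_y+i\sigma_z)/2$ of Ref.~\cite{mscorr}. Then the Bell
probabilities are uniform and $Q_{DET}=-\ln d$.

If ${\cal E}_1$ is a Pauli channel and ${\cal V}={\cal U}^{-1}$ is an unknown
Clifford operation, Eq.~(\ref{bell}) applies without loss and no tomography is
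needed. For depolarising noise with error probability $0.1$ per qubit,
$\lambda\simeq0.37$, and four local settings replace $2^n+1$ for large $n$.
Finally, let the Pauli errors on successive qubits form any stationary ergodic
process with entropy rate $(1-\lambda)\ln2$, where $\lambda>0$. The
Shannon--McMillan theorem gives $q\to0$ for $L=d^{\lambda'}$, so the same
$\lfloor1/\lambda\rfloor+2$ settings detect the hashing bound up to $o(n)$.

In conclusion, a few random bases certify the part of the coherent information
that lies above an explicit threshold, with no assumption on the channel. For
$n$-qubit Pauli noise with positive hashing rate and independent or ergodic
errors, the number of local settings falls from exponential to constant. Among
stabilizer settings, the number we use is exactly optimal for thresholds
$d^\lambda$ with $1/\lambda$ not an integer, and optimal up to logarithmic factors
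for lower thresholds. The gain concerns large dimension: we claim none for a
single qubit, and the random bases are in general entangled across the qubits on
each side. We have not determined the number of channel uses needed with finite
statistics, nor the optimal number of non-stabilizer bases.

\appendix*
\setcounter{equation}{0}
\section{Appendix: Supplemental material}

We repeatedly use that the logarithm is operator monotone and operator concave,
and that $Y\mapsto\Tr e^Y$ is monotone.

\par\emph{The information spectrum.} For $s>0$ define
\begin{equation}
F(s)=\Tr\big[\omega\big(\ln(\omega+s\tau)-\ln\tau\big)\big]\;.
\end{equation}
Ref.~\cite{lhc}, building on Ref.~\cite{frenkel}, shows that Eq.~(\ref{X}) defines
a probability distribution and that, for positive definite $A$ and $B$,
\begin{equation}
\ln A-\ln B=\int_1^\infty\big(\{A>uB\}-\{B>uA\}\big)\frac{du}u\;.
\end{equation}
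Taking $A=\omega+s\tau$, $B=\tau$, and the expectation in $\omega$, we get
\begin{equation}
F(s)=\int_1^\infty\big(\Pr[X+s>u]-\Pr[X+s<1/u]\big)\frac{du}u
=\langle\ln(X+s)\rangle\;. \label{F}
\end{equation}
The limit $s\to0$ gives $I_c=\langle\ln X\rangle$, and Eq.~(\ref{gap}) follows
from $\langle\mathbf 1_{X<L}\ln X\rangle\leq q\ln L$. For Eq.~(\ref{tail}), note
that
\begin{equation}
q\leq\Tr[\omega\{\omega\leq L\tau\}]+L\Tr[\tau\{\omega>L\tau\}]
=\tfrac12\Tr[\,\omega+L\tau-|\omega-L\tau|\,]\;,
\end{equation}
and use $\frac12\Tr[A+B-|A-B|]\leq\Tr[A^{1-\alpha}B^\alpha]$ for $A,B\geq0$
\cite{audenaert}.

\par\emph{The ideal witness.} We first study Eq.~(\ref{W}) with every $M_j$
replaced by $\omega$, and with $m$ replaced by a real number $\mu>0$. Put
\begin{equation}
r=\frac cb\;,\quad\Gamma=1+ad\;,\quad
\Delta=\ln(\omega+c\tau)-\ln(\omega+b\tau)\;,\quad
w=\frac{F(c)-F(b)}{\ln r}\;,
\end{equation}
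and $Z_*=\Tr\exp[\ln(\omega+a\tau)-\mu\Delta]$. Since
$S(\beta)=-\Tr[\omega\ln\tau]$, Eq.~(\ref{gibbs}) gives
\begin{equation}
I_c\geq Q_*\equiv F(a)-\mu w\ln r-\ln Z_*\;. \label{Qstar}
\end{equation}
To bound $Z_*$, let
$J_s(Y)=\int_0^\infty(\omega+s\tau+u)^{-1}Y(\omega+s\tau+u)^{-1}du$ be the
derivative of the logarithm at $\omega+s\tau$. This map is positive, is symmetric
for the trace inner product, and satisfies $J_s(\omega)+sJ_s(\tau)=I$. Since
$\Delta=\int_b^cJ_s(\tau)\,ds$, the operator
\begin{equation}
T=I-\frac\Delta{\ln r}=\frac1{\ln r}\int_b^cJ_s(\omega)\frac{ds}s
\end{equation}
obeys $0\leq T\leq I$ and $\Tr[\omega T]=1-w$. Also
$\Tr[\tau J_s(\omega)]=\Tr[\omega J_s(\tau)]\leq1/s$, so $\Tr[\tau T]\leq1/b$.
Convexity of the exponential gives $e^{-\mu\Delta}=r^{-\mu(I-T)}\leq T+r^{-\mu}I$.
By the Golden--Thompson inequality and $\Tr\tau=d$,
\begin{equation}
Z_*\leq\Tr\big[(\omega+a\tau)e^{-\mu\Delta}\big]\leq1-w+a/b+\Gamma r^{-\mu}\;.
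\end{equation}
Suppose now that $v>0$, $w\leq v\leq\Gamma/e$ and $r^\mu=\Gamma/v$. Using
$\ln Z_*\leq Z_*-1$ and $\ln(\Gamma/v)\geq1$, we find
\begin{equation}
Q_*\geq F(a)-w\ln\frac\Gamma v-(v-w)-\frac ab
\geq F(a)-v\ln\frac\Gamma v-\frac ab\;. \label{ideal}
\end{equation}

Two estimates connect this with $I_L$. By Eq.~(\ref{F}), $w$ is the average of
$\langle s/(X+s)\rangle$ over $s\in[b,c]$ with weight $ds/(s\ln r)$. Hence
\begin{equation}
w\leq q+c/L\;. \label{wq}
\end{equation}
Next, let $\theta>0$ and $0<v\leq q+\theta\leq\Gamma/e$. The function
$v\ln(\Gamma/v)$ increases up to $\Gamma/e$, so it is at most
$q\ln(\Gamma/q)+\theta\ln(\Gamma/\theta)$. Eq.~(\ref{F}) gives
$F(a)\geq\langle\mathbf 1_{X\geq L}\ln X\rangle+q\ln a$, and
$\ln(\Gamma/a)\leq\ln d+1/(ad)$. Therefore
\begin{equation}
F(a)-v\ln\frac\Gamma v\geq I_L-\frac1{ad}-\theta\ln\frac\Gamma\theta\;.
\label{compare}
\end{equation}

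\par\emph{Proof of Eq.~(\ref{main}).} Let $\eta=\epsilon/\ell$, $v=q+\eta$, $\mu=m$,
and choose $c=b(\Gamma/v)^{1/m}$. This value depends on the channel but not on the
random unitaries, and $Q_W$ is at least the bound obtained with it. We have
$\Gamma\geq1+1/\epsilon\geq4$ and $\eta\leq1/9$, so $v\leq\Gamma/e$. We also have
$\Gamma\leq2d/\epsilon$, so $\Gamma/v\leq\Gamma/\eta\leq\ell e^\ell$. It follows
that $c\leq\eta L_0$, and Eq.~(\ref{wq}) gives $w\leq v$. Since $1/(ad)\leq\epsilon$,
$a/b\leq\epsilon$ and $\eta\ln(\Gamma/\eta)\leq2\epsilon$, Eqs.~(\ref{ideal}) and
(\ref{compare}) yield
\begin{equation}
Q_*\geq I_L-4\epsilon\;. \label{step1}
\end{equation}

It remains to compare the measured witness with the ideal one. Let
$G_j(s)=\Tr[\omega(\ln(M_j+s\tau)-\ln\tau)]$. By Eq.~(\ref{sandwich}),
\begin{equation}
\omega+s\tau\leq M_j+s\tau\;,\qquad
\EE M_j+s\tau\leq\Big(1+\frac1{ks}\Big)(\omega+s\tau)\;. \label{shift}
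\end{equation}
Monotonicity and concavity of the logarithm then give
\begin{equation}
G_j(s)\geq F(s)\;,\qquad\EE\,G_j(s)\leq F(s)+\frac1{ks}\;. \label{GF}
\end{equation}
Define
\begin{equation}
Z=\Tr\exp\Big[\ln(M_0+a\tau)+\sum_{j=1}^m\ln(M_j+b\tau)-m\ln(\omega+c\tau)\Big]\;.
\end{equation}
The first part of Eq.~(\ref{shift}) gives both $Z\geq\Tr e^W$ and $Z\geq Z_*$.
Lieb's theorem \cite{lieb} states that $A\mapsto\Tr\exp(Y+\ln A)$ is concave on
positive definite $A$, for any Hermitian $Y$. As in the proof of matrix tail
bounds \cite{tropp}, we apply it to the independent operators $M_0,\dots,M_m$ one
at a time. Thus $\EE Z$ is at most the value of $Z$ with each $M_j$ replaced by its
mean. The second part of Eq.~(\ref{shift}) now gives
\begin{equation}
\EE Z\leq\Big(1+\frac1{ka}\Big)\Big(1+\frac1{kb}\Big)^mZ_*\;. \label{EZ}
\end{equation}
Collecting these facts,
\begin{equation}
Q_W\geq G_0(a)-\sum_{j=1}^m\big[G_j(c)-G_j(b)\big]-\ln Z\geq Q_*-\xi\;,\qquad
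\xi=\sum_{j=1}^m\big[G_j(c)-F(c)\big]+\ln\frac Z{Z_*}\geq0\;.
\end{equation}
By Eqs.~(\ref{GF}) and (\ref{EZ}) and Jensen's inequality,
$\EE\,\xi\leq1/(ka)+2m/(kb)=\epsilon+2\epsilon^2\leq2\epsilon$. Together with
Eq.~(\ref{step1}), this proves Eq.~(\ref{main}).

\par\emph{Proof of Eqs.~(\ref{lower1}) and (\ref{lower2}).} A stabilizer basis
corresponds to a subspace $K=K^\perp$ of dimension $n$. All data taken with it are
functions of $M$, and hence, for a Pauli channel, of the numbers $p(x+K)$ in
Eq.~(\ref{coset}). For ${\cal N}_V$ these are uniform over the cosets of $K$ in
$V+K$, so they depend on $V$ only through $V+K$. Also,
$I_c({\cal N}_V)=(n-\dim V)\ln2$. We shall use that a uniformly random subspace
$Y$ of given size satisfies
\begin{equation}
\Pr[Y\cap K\neq\{0\}]\leq\frac{(d-1)(|Y|-1)}{d^2-1}<\frac{|Y|}d\;. \label{hit}
\end{equation}

For Eq.~(\ref{lower1}), take $V$ random of dimension $n-t$. By Eq.~(\ref{hit}), with
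probability at least $1-N/L$ it meets each of $K_1,\dots,K_N$ only in $0$. Each
$V+K_j$ then has codimension $t$, and $V'=\bigcap_j(V+K_j)$ has codimension at most
$Nt$. Since $V\subseteq V'\subseteq V+K_j$, we have $V'+K_j=V+K_j$ for every $j$.
So ${\cal N}_{V'}$ gives the same data as ${\cal N}_V$, while
$I_c({\cal N}_{V'})\leq(Nt-n)\ln2$. If the bases are drawn at random, averaging
shows that for some fixed $V$ this happens with probability at least $1-N/L$.

For Eq.~(\ref{lower2}), every nonzero Bell probability of ${\cal E}_V$ is at least
$1/(2|V|)=1/(d\kappa)$, so $q=0$. Moreover $H(\vec p)\leq\ln2+\frac12\ln|V|$, which
gives the stated bound on $Q_{DET}$. Let ${\cal E}_0$ be the channel ${\cal E}_V$
for $V=\mathbb F_2^{2n}$. It is the erasure channel with $p=1/2$ followed by
replacing the flag with $I/d$, so it has $Q=0$ \cite{bds}. The channels
${\cal E}_V$ and ${\cal E}_0$ give the same data in the basis $K$ whenever $V+K$ is
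the whole space, that is, whenever $V^\perp\cap K=\{0\}$. Fix the internal
randomness of the scheme and run it on ${\cal E}_0$. It selects $N$ bases that do
not depend on $V$. Since $|V^\perp|=2d/\kappa$, Eq.~(\ref{hit}) shows that for
random $V$ the run on ${\cal E}_V$ is identical, except with probability at most
$2N/\kappa$. Hence $1-\delta\leq\delta+2N/\kappa$.

\par\emph{Proof of Eq.~(\ref{single}).} We first show that, for $s\geq1$,
\begin{equation}
\EE|g(s)-F(s)|\leq1/s+\zeta\;, \label{est}
\end{equation}
with $\zeta=0$ for a random basis and $\zeta=\ell/\sqrt d$ for a random state. The
first case is Eq.~(\ref{GF}). For a Haar-random basis, $M$ is block diagonal with
blocks ${\cal E}(\psi_z)$, where each $\psi_z$ is Haar distributed. The first
function in Eq.~(\ref{g}) is the mean of the second over the $\psi_z$, so the two
have the same expectation. It remains to bound the fluctuations of the second.

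Regard it as a function of an input density matrix $\sigma$. Its derivative along
a traceless Hermitian $Y$ is $\Tr[{\cal E}(Y)B]$, where
\begin{equation}
B=\ln({\cal E}(\sigma)+s\beta)-\ln\beta+J({\cal E}(\sigma))
\end{equation}
and $J$ is the derivative of the logarithm at ${\cal E}(\sigma)+s\beta$. We have
$0\leq{\cal E}(\sigma)\leq d\beta$ and $0\leq J({\cal E}(\sigma))\leq I$. The
spectrum of $B$ thus lies in an interval of length $1+\ln(1+d/s)\leq\ell$, and the
derivative is at most $\ell\|Y\|_1/2$ in modulus. For pure states,
$\|\psi-\phi\|_1/2\leq\||\psi\rangle-|\phi\rangle\|$. Hence $g(s)$ is
$\ell$-Lipschitz on the unit sphere of $\mathbb C^d$. The Poincar\'e inequality on
this sphere bounds its variance by $\ell^2/(2d-1)$, and Eq.~(\ref{est}) follows.

Let $\eta=\epsilon/\ell$ and $c=eb$. By Markov's inequality, the three conditions
\begin{equation}
|g(a)-F(a)|\leq\epsilon\;,\qquad|g(b)-F(b)|\leq\eta\;,\qquad|g(c)-F(c)|\leq\eta
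\end{equation}
hold together, except with probability at most
$\epsilon+2\epsilon^2+3\zeta\ell/\epsilon\leq2\epsilon+3\zeta\ell/\epsilon$. Assume
that they hold. Since $g$ is increasing, $v>0$. Since $\ln r=1$ and $c/L\leq\eta$,
Eq.~(\ref{wq}) gives $w\leq v\leq w+4\eta\leq q+5\eta$, and $q+5\eta\leq\Gamma/e$
because $\Gamma\geq19$. Eqs.~(\ref{Qstar}) and (\ref{ideal}), with
$\mu=\ln(\Gamma/v)$ and $a/b\leq\epsilon$, then give $I_c\geq Q_g$. For the other
inequality we use Eq.~(\ref{compare}) with $\theta=5\eta$. Here $\Gamma\leq e^\ell$,
and both $\ell$ and $1/\epsilon$ are at most $e^{\ell/2}$, so
$\ln(\Gamma/\theta)\leq2\ell$. We conclude that
\begin{equation}
Q_g\geq F(a)-v\ln\frac\Gamma v-3\epsilon\geq I_L-\epsilon-10\epsilon-3\epsilon
=I_L-14\epsilon\;.
\end{equation}

\end{document}
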